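# High-rate local list recovery without minimum distance: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemenway, Ron-Zewi and Wootters constructed locally list-recoverable codes of rate $1-\varepsilon$ over a constant-size alphabet, with $n^{1/t+o(1)}$ queries. We give a short proof of their theorem, in both its existential and its efficient form, with every parameter at least as good. The main observation is that the decoder for a tensor power never has to identify the correct codeword on a line, because a nearby word is enough. The analysis then reduces to a single recurrence and does not use the distance of the base code. The base code in turn needs only approximate list recovery, so a plain Tanner code can replace the algebraic-geometry codes and subspace designs of the original proof.

## 1. Introduction

Throughout, $\Sigma=\mathbb F_q$ with $q=2^s$, and $\log$ is to base 2. An *input* is a sequence $S=(S_i)$ of nonempty subsets of $\Sigma$, each of size at most $\ell$. We write $\Delta(u,S)$ for the fraction of positions $i$ with $u_i\notin S_i$, and $\Delta(u,v)$ for relative Hamming distance.

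A code $C:\Sigma^k\to\Sigma^n$ is **$(Q,\alpha,\ell,L)$-locally list recoverable** if a randomized preprocessing step outputs at most $L$ randomized algorithms, each making at most $Q$ queries to $S$, with the following guarantee. Whenever $\Delta(C(x),S)\le\alpha$, with probability at least $2/3$ one of these algorithms $\mathcal A$ satisfies $\Pr[\mathcal A^S(i)=x_i]\ge 2/3$ for every $i\in[k]$.

Write $\Lambda=2^{O(\sqrt{\log n\log\log n})}$ for the overhead of the locally decodable code in Fact A below.

**Theorem 1.** *There is an absolute constant $c$ such that, for every $0<\varepsilon\le1/2$, there is an infinite set $\mathcal N$ of lengths with the following property. Let $\ell,t,s$ be positive integers with*
$$s\ge\max\{\varepsilon^{-c},\ ct(\log \ell)/\varepsilon\}.$$
*Put $B=s\ell t/\varepsilon$, and let $n\in\mathcal N$ satisfy $n^{1/t}\ge2^{cB}$. Then there is an $\mathbb F_2$-linear code of length $n$ over $\Sigma$, of rate at least $1-\varepsilon$ and relative distance at least $\varepsilon/8$, that is $(Q,\alpha,\ell,L)$-locally list recoverable with*
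$$\alpha=\Omega\!\left(\frac{\varepsilon^3}{t^22^t}\right),\qquad Q=\Lambda\, n^{1/t}m^t,\qquad L=2^{m^t}.$$
*This holds in each of the following two forms.*

**(a) Existential.** *$m=O(4^tB/\varepsilon^2)$.*

**(b) Explicit and efficient.** *$m=2^{O(B)}$. Preprocessing takes time $2^{O(m^t)}\log n$, and each local algorithm runs in time $\Lambda\,n^{O(1/t)}2^{2^{O(B)}}$. After a one-time deterministic construction taking time $n^{O(1/t)}2^{2^{O(B)}}$, encoding takes time $n\Lambda+t\,n^{1+O(1/t)}$.*

### Relation to the original statement

Theorem 1 contains the main result of Hemenway, Ron-Zewi and Wootters [HRW, Theorems 5.5 and 5.6].

- In (a), $m^t\le(s\ell)^t(t/\varepsilon)^{O(t^2)}$. This gives the bounds on $Q$ and $L$ in their Theorem 5.5.
- In (b), $m^t=2^{O(t^2\ell s/\varepsilon)}$. This gives the bounds on $Q$, $L$ and all three running times in their Theorem 5.6, with every factor $\exp(\log^*n)$ removed.
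- The hypothesis $n^{1/t}\ge2^{cB}$ is their hypothesis $t\le\sqrt{\varepsilon\log_q n/(c\ell)}$. Since $\mathcal N$ depends only on $\varepsilon$, both $t$ and $s$ may grow with $n$.
- Their radius is $(\varepsilon/t)^{O(t)}$, and their two distance bounds are $(\varepsilon/16t)^t$ and $(\Omega(\varepsilon/t))^{2t}$. Ours are at least as large.

Surplus rate can be removed by fixing message symbols to zero. This also covers $\varepsilon>1/2$ once $s$ exceeds an absolute constant, which the proofs in [HRW] assume too. Their applications to capacity-achieving and near-linear-time decoding use these two theorems as black boxes, so those deductions are unchanged.

### Previous proofs

The construction in [HRW] encodes with a locally decodable code and then with a tensor power of a list-recoverable base code. Its decoder adapts the sampling method of Gopalan, Guruswami and Raghavendra [GGR]. The analysis uses the distance of the base code to single out the correct candidate on most lines. This takes a lemma about good rows and good columns, with three Chernoff bounds, followed by six coupled recurrences. The explicit base code is obtained by modifying the algebraic-geometry subcodes of Guruswami–Xing and Guruswami–Kopparty.

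Later work on tensor codes [KRRSS, FRW] keeps this scheme and derandomizes it. The most recent, [FRW], takes its base code from Srivastava and Tulsiani [ST], whose decoder uses an algorithmic regularity lemma. That base code already gives explicit codes with constant list size.

There are two other approaches. Kopparty, Ron-Zewi, Saraf and Wootters [KRSW] use multivariate multiplicity codes. Dikstein, Hopkins, Impagliazzo and Pitassi [DHIP] obtain constant-rate approximate local list decoding from high-dimensional expanders. Both use more machinery and reach smaller query complexities, which we do not try to match.

### What is new

We keep the architecture of [HRW], and our tensor decoder is essentially theirs, unrolled. The contribution is a different analysis, together with the simplification that it permits.

1. **The tensor step is one recurrence, $e_j\le2e_{j-1}+\text{(small)}$.** We bound the expected distance of the chosen candidate from the truth, instead of the probability that it is wrong. There are no good rows or columns, and no parameters change from level to level. Each level loses a factor of 2 instead of a power of the minimum distance.
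2. **The base code needs neither distance nor an exact decoder.** The candidates need not even be codewords. For a Tanner code, one singular value decomposition produces such candidates. We use no algebraic geometry, subspace designs, regularity lemma, concatenation or distance amplification.

We cite no result on list decoding or list recovery. Besides Hoeffding's lemma and standard linear algebra, we use only the following two facts. The first concerns unique decoding and is the same external input that [HRW] uses.

**Fact A** (Kopparty, Meir, Ron-Zewi and Saraf [KMRS], in the form quoted in [HRW, Theorem 5.8]). *For $0<\varepsilon\le 1/2$ there are infinitely many $M$ such that, for every $s\ge\varepsilon^{-O(1)}$, there is an $\mathbb F_2$-linear code $\widehat C$ of length $M$ over $\Sigma$, with rate at least $1-\varepsilon/2$ and relative distance at least $\varepsilon/4$, with the following properties. Given oracle access to a word within distance $\varepsilon/8$ of $\widehat C(x)$, a decoder outputs any requested $x_i$ with probability at least $2/3$. It uses $\Lambda=2^{O(\sqrt{\log M\log\log M})}$ queries and time $s\Lambda$. Encoding takes time $M\Lambda$.*

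Below, $J_V$ is the $V\times V$ all-ones matrix, $\|\cdot\|$ is the operator norm, and $|\cdot|$ is the Euclidean norm.

**Fact B** (powers of the Margulis–Gabber–Galil expanders; see [HLW, Section 8]). *For $0<\lambda\le1/2$ there is an integer $D$ with $1/\lambda\le D\le\lambda^{-O(1)}$ such that the following holds for every perfect square $V$. In time $(DV)^{O(1)}$ one can construct a $D$-regular bipartite multigraph with $V$ vertices on each side whose biadjacency matrix, divided by $D$, is a matrix $P$ with $\|P-J_V/V\|\le\lambda$.*

## 2. Tensor powers

This is the only decoding property that we ask of the base code.

**Definition.** A **$(K,\kappa,\eta)$-cover** of $C\subseteq\Sigma^N$ assigns to each input $S$ an ordered list $\mathcal L(S)$ of $K$ words of $\Sigma^N$, with repetitions allowed, such that
$$\min_{v\in\mathcal L(S)}\Delta(u,v)\le\kappa\,\Delta(u,S)+\eta\qquad\text{for every }u\in C.$$

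For a sample $R\in[N]^m$, let $\Delta_R(u,v)$ be the fraction of the $m$ sampled positions at which $u$ and $v$ differ. The next lemma is the standard empirical risk minimization bound from learning theory.

**Lemma 2.** *Fix $u,y\in\Sigma^N$ and a list $\mathcal L$ of $K\ge2$ words. Choose $R\in[N]^m$ uniformly, and let $v\in\mathcal L$ minimize $\Delta_R(y,v)$. Then*
$$\mathbb E\,\Delta(u,v)\le2\Delta(u,y)+\min_{z\in\mathcal L}\Delta(u,z)+\sqrt{\frac{\ln K}{2m}}.$$

*Proof.* Let $v^*\in\mathcal L$ be nearest to $u$. By the triangle inequality and the choice of $v$,
$$\Delta_R(u,v)\le\Delta_R(u,y)+\Delta_R(y,v^*)\le2\Delta_R(u,y)+\Delta_R(u,v^*).$$
The right side has expectation $2\Delta(u,y)+\Delta(u,v^*)$.

Also $\Delta(u,v)\le\Delta_R(u,v)+\max_{z\in\mathcal L}X_z$, where $X_z=\Delta(u,z)-\Delta_R(u,z)$. Hoeffding's lemma gives $\mathbb E\,e^{hX_z}\le e^{h^2/(8m)}$ for $h>0$. By Jensen's inequality, $\mathbb E\max_zX_z\le(\ln K)/h+h/(8m)$. Take $h=\sqrt{8m\ln K}$. ∎

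A *line in direction $j$* of $[N]^t$ is obtained by fixing every coordinate except the $j$th, and we identify it with $[N]$. The tensor power $C^{\otimes t}$ consists of the arrays $f:[N]^t\to\Sigma$ whose restriction to every line lies in $C$.

**Proposition 3.** *Let $C$ have a $(K,\kappa,\eta)$-cover with $K\ge2$ and $0<\eta\le1/2$. Put $m=\lceil\eta^{-2}\log K\rceil$. There is a random family of at most $2^{m^t}$ deterministic algorithms $\mathcal A$, each of which takes a point of $[N]^t$, reads $S$ on at most $m^t$ lines, and outputs a symbol, such that*
$$\mathbb E\,\min_{\mathcal A}\Delta(f,\mathcal A^S)\le2^t\big(\kappa\,\Delta(f,S)+2\eta\big)$$
*for every input $S$ and every $f\in C^{\otimes t}$.*

*Proof.* Draw $R_2,\dots,R_t\in[N]^m$ independently and uniformly. Define arrays $w_1,\dots,w_t$ line by line, breaking ties by list order.

- On each line $\gamma$ in direction $1$, let $w_1$ be the word of $\mathcal L(S|_\gamma)$ nearest to $f|_\gamma$.
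- For $j\ge2$, on each line $\gamma$ in direction $j$, let $w_j$ be the word of $\mathcal L(S|_\gamma)$ nearest to $w_{j-1}|_\gamma$ *on the sample $R_j$*.

*The array $w_t$ is close to $f$.* Put $e_j=\mathbb E\,\Delta(f,w_j)$ and $\xi=\kappa\Delta(f,S)+2\eta$. The lines in any one direction partition $[N]^t$, so averaging the cover inequality gives $e_1\le\xi$. For $j\ge2$, the array $w_{j-1}$ is independent of $R_j$. Condition on it, apply Lemma 2 and the cover inequality on each line in direction $j$, and average. This gives
$$e_j\le2e_{j-1}+\xi .$$
Hence $e_t\le2^t\xi$.

*The array $w_t$ is locally computable from short advice.* For $j\ge 2$, one value of $w_j$ is determined by $S$ on one line and by the $m$ sampled values of $w_{j-1}$ on that line. So a recursive evaluation of $w_t(x_1,\dots,x_t)$ needs $w_j$ only at the points
$$(x_1,\dots,x_j,\rho_{j+1},\dots,\rho_t),\qquad \rho_i\in R_i .$$
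It therefore reads at most $1+m+\dots+m^{t-1}\le m^t$ lines.

Whatever $x$ is, $w_1$ is needed only on the lines $[N]\times\{(\rho_2,\dots,\rho_t)\}$ with $\rho_i\in R_i$. There are at most $m^{t-1}$ such lines, and on each of them $w_1$ is specified by an index in $[K]$. Include one algorithm for each choice of these indices. This gives at most $K^{m^{t-1}}\le2^{m^t}$ algorithms, defined without reference to $f$, and one of them computes $w_t$. ∎

**Remark.** If at most $L$ codewords are within distance $\alpha$ of any input, then listing them gives an $(L,1/\alpha,0)$-cover. Take $\eta=\tilde\varepsilon\,2^{-t}/6$. For $\Delta(f,S)\le\alpha\eta$, Markov's inequality shows that the family contains an $\tilde\varepsilon$-approximation of $f$ with probability at least $1/2$. Pooling $\lceil\log(1/\tilde\varepsilon)\rceil$ independent families recovers the Main Technical Lemma of [HRW], with an absolute constant in place of the minimum distance.

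## 3. Base codes

In this section $0<\theta<1/2$ and $\ell\le q^{\theta/4}$. Put
$$K_0=q^{\lfloor4\ell/\theta\rfloor},\qquad\kappa_0=(12/\theta)^2 .$$

### 3.1 A random code

The following is the classical linear independence argument of Zyablov and Pinsker [ZP].

**Lemma 4.** *For every $N\ge4/\theta$, some linear code in $\Sigma^N$ of dimension at least $(1-\theta)N$ has a $(K_0,\kappa_0,0)$-cover.*

*Proof.* Let $\beta=1/\kappa_0$, and call $u$ *close* to $S$ if $\Delta(u,S)\le\beta$. The binary entropy function satisfies $H(\beta)\le2\sqrt\beta$. So the number of words close to a given $S$ is at most
$$2^{H(\beta)N}q^{\beta N}\ell^N\le q^{(3\sqrt\beta+\theta/4)N}=q^{\theta N/2}.$$

Let $C$ be the kernel of a uniformly random matrix with $\lfloor\theta N\rfloor\ge3\theta N/4$ rows, and let $r=\lfloor4\ell/\theta\rfloor+1$. Any $r$ linearly independent words all lie in $C$ with probability at most $q^{-3r\theta N/4}$. There are at most $q^{\ell N}$ inputs. Hence the probability that some input has $r$ linearly independent close codewords is at most
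$$q^{\ell N}\,q^{r\theta N/2}\,q^{-3r\theta N/4}<1 .$$

Fix a $C$ for which this does not happen. Let $\mathcal L(S)$ list the span of the codewords close to $S$, which has at most $K_0$ elements. A close codeword is in the list. Any other codeword $u$ has $\kappa_0\Delta(u,S)>1$, so the cover inequality holds trivially. ∎

This suffices for Theorem 1(a). The rest of this section is needed only for (b).

### 3.2 An explicit code

We place the code of Lemma 4, at constant length, on the vertices of an expander [Tan]. Each vertex must then choose one of its $K_0$ candidates. The idea of making these choices by enumerating low-complexity approximations appears in [ST, JS], by way of regularity lemmas. We use subspace enumeration [Kol, ABS] instead.

The rank bound that we need is a variant of a comparison inequality of Anderson, Hopkins, Rajaraman and Steurer [AHRS]. Its proof uses the tensor-square device of [BRS].

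**Lemma 5.** *Let $P$ be as in Fact B, let $G=P\otimes J_{K_0}$, and suppose $0\le A\le G$ entrywise. For $1\le r\le VK_0$, the $r$th largest singular value $\sigma_r$ of $A$ satisfies*
$$\sigma_r^2\le K_0^2\,(\lambda+r^{-1/2}).$$

*Proof.* We have $\|G\|=K_0$, and $G=J_{VK_0}/V+E$ with $\|E\|\le\lambda K_0$.

Let the columns of $X$ and $Y$ be the top $r$ left and right singular vectors of $A$. Let $x_i,y_j\in\mathbb R^r$ be the rows of $X$ and $Y$. Orthonormality of the columns gives
$$\sum_i|x_i|^2=\sum_j|y_j|^2=\sum_{i,j}\langle x_i,y_j\rangle^2=r .$$
For a vector $x$, put $\tilde x=(x\otimes x)/|x|$, with $\tilde 0=0$. Then
$$|\tilde x|=|x|,\qquad\langle x,y\rangle^2=|x||y|\langle\tilde x,\tilde y\rangle,\qquad 0\le\langle\tilde x,\tilde y\rangle\le|\langle x,y\rangle| .$$

Now $r\sigma_r\le\operatorname{tr}(X^{\mathsf T}AY)\le\sum_{i,j} G_{ij}|\langle x_i,y_j\rangle|$. By Cauchy–Schwarz,
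$$r^2\sigma_r^2\le\Big(\sum_{i,j} G_{ij}|x_i||y_j|\Big)\Big(\sum_{i,j} G_{ij}\langle\tilde x_i,\tilde y_j\rangle\Big).$$
The first factor is at most $\|G\|r=K_0r$. In the second factor, $E$ contributes at most $\|E\|r\le\lambda K_0r$. The matrix $J_{VK_0}/V$ contributes at most $V^{-1}\sum_{i,j}|\langle x_i,y_j\rangle|$, which is at most $K_0\sqrt r$ by Cauchy–Schwarz over the $(VK_0)^2$ pairs. Dividing by $r^2$ gives the claim. ∎

**Lemma 6.** *For $0<\eta\le1/2$ there is an integer $D=(K_0/\eta)^{O(1)}$ such that the following holds for every perfect square $V$. There is a linear code of length $N=DV$ and dimension at least $(1-2\theta)N$ with a $(K,3\kappa_0,\eta)$-cover, where $\log K=(K_0/\eta)^{O(1)}$. The code and the lists $\mathcal L(S)$ can be computed deterministically in time $N^{O(1)}2^{(K_0/\eta)^{O(1)}}$.*

*Proof.* Put $\tau=\eta/6$, $\lambda=\tau^2/(2K_0^2)$ and $r=\lceil\lambda^{-2}\rceil$. Take the graph of Fact B. Its degree satisfies $D\ge K_0\ge4/\theta$.

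*The code.* Find a code $C_0\subseteq\Sigma^D$ as in the proof of Lemma 4, together with its cover, by exhaustive search. This takes time $q^{O(D^2+\ell D)}=2^{(K_0/\eta)^{O(1)}}$. Order the edges at each vertex. Let $C$ consist of the labelings of the edges by $\Sigma$ whose restriction to every vertex lies in $C_0$. This imposes at most $2V\theta D=2\theta N$ linear constraints.

*The agreement matrix.* Given $S$, the cover of $C_0$ gives each vertex $K_0$ candidate labelings of its edges. Form a matrix $A$ whose rows are pairs (left vertex $v$, candidate $a$) and whose columns are pairs (right vertex $v'$, candidate $a'$), with
$$A_{(v,a),(v',a')}=\frac1D\,\#\{\text{edges between $v$ and $v'$ on which $a$ and $a'$ agree}\}.$$
Then $0\le A\le P\otimes J_{K_0}$.

A *left selection* chooses one candidate at each left vertex. It defines a word $z\in\Sigma^N$ and a $0/1$ indicator vector $\psi$ with $|\psi|=\sqrt V$. A *right selection* likewise defines a word $y$ and a vector $\chi$. By construction,
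$$\langle\psi,A\chi\rangle=V\big(1-\Delta(z,y)\big).\tag{1}$$

*The list.* Let $W$ be the span of the top $r$ left singular vectors of $A$, or of all of them if $r>VK_0$. By Lemma 5, every remaining singular value is at most $\tau$. So for each right selection $\chi$, the vector $A\chi$ is within $\tau\sqrt V$ of its projection to $W$. That projection has norm at most $K_0\sqrt V$.

Consider the vectors of $W$ whose coordinates in the singular basis are integer multiples of $\tau\sqrt{V/r}$, of absolute value at most $K_0\sqrt V$. There are at most $K=\lceil1+2K_0\sqrt r/\tau\rceil^r$ of them. Using a numerical singular value decomposition, compute for each a rational approximation $g$ with error at most $\tau\sqrt V$. Adding the errors from projection, rounding and approximation, every right selection $\chi$ has some $g$ with
$$|g-A\chi|\le3\tau\sqrt V=\eta\sqrt V/2.\tag{2}$$

For each $g$, put into $\mathcal L(S)$ the word of a left selection $\psi$ that maximizes $\langle\psi,g\rangle$. This selection simply takes, at each left vertex, a candidate whose entry in $g$ is largest. All these steps fit within the stated time.

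*The cover inequality.* Let $u\in C$. At every vertex, choose the candidate nearest to $u$. This gives a left selection $(z^*,\psi^*)$ and a right selection $(y,\chi)$. Averaging the cover inequality of $C_0$ over each side shows that $\Delta(u,z^*)$ and $\Delta(u,y)$ are both at most $\kappa_0\Delta(u,S)$.

Take $g$ as in (2), and let $(z,\psi)$ be the selection listed for it. Since $\langle\psi,g\rangle\ge\langle\psi^*,g\rangle$, inequality (2) gives $\langle\psi,A\chi\rangle\ge\langle\psi^*,A\chi\rangle-\eta V$. By (1), this says $\Delta(z,y)\le\Delta(z^*,y)+\eta$. Therefore
$$\Delta(u,z)\le2\Delta(u,y)+\Delta(u,z^*)+\eta\le3\kappa_0\Delta(u,S)+\eta.\qquad∎$$

## 4. Proof of Theorem 1

**Parameters.** Let $\mathcal N$ consist of the numbers $n=\lfloor M/(1-\varepsilon/2)\rfloor$, where $M$ is a length from Fact A that is large enough in terms of $\varepsilon$. Then
$$3n/4\le(1-\varepsilon/2)n\le M\le(1-\varepsilon/4)n .$$
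Put
$$\theta=\frac{\varepsilon}{12t},\qquad\eta=\frac{\varepsilon}{200\cdot2^t}.$$
For large $c$, the hypothesis on $s$ ensures that Fact A applies and that $\ell\le q^{\theta/4}$. Also $\log K_0\le48B$ and $1/\eta\le2^{O(B)}$.

Choose the base code $C\subseteq\Sigma^N$ as follows, and let $m$ be as in Proposition 3.

- For (a), use Lemma 4 with $N=\lfloor n^{1/t}\rfloor$. Then $m=O(4^tB/\varepsilon^2)$.
- For (b), use Lemma 6 with $V=\lfloor\sqrt{n^{1/t}/D}\rfloor^2$. Then $D$, $\log K$ and $m$ are all $2^{O(B)}$.

For large $c$, the hypothesis $n^{1/t}\ge2^{cB}$ gives $n^{1/t}\ge4D/\theta^2$, where we read $D=1$ in case (a). Hence $N\ge4/\theta$ and $(1-\theta)n^{1/t}\le N\le n^{1/t}$. In both cases $C$ has a $(K,\kappa,\eta)$-cover with $\kappa=3\kappa_0$, and its dimension $k$ satisfies
$$k^t\ge(1-3\theta)^tn\ge(1-\varepsilon/4)n\ge M .$$
Set $\alpha=\eta/\kappa=\Omega(\varepsilon^3/(t^22^t))$.

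**Encoding.** By Gaussian elimination and a permutation of coordinates, give $C$ a linear encoder that copies its message to the first $k$ positions. To encode $x$:

1. Pad $\widehat C(x)$ with zeros to fill an array indexed by $[k]^t$.
2. Apply the encoder of $C$ along each of the $t$ directions, obtaining $f\in C^{\otimes t}$.
3. Pad $f$ with zeros to length $n$.

This map is $\mathbb F_2$-linear, and $\widehat C(x)$ appears in $M$ fixed positions of the output. So the rate is at least $(1-\varepsilon/2)^2\ge1-\varepsilon$, and the relative distance is at least $(\varepsilon/4)(3/4)\ge\varepsilon/8$.

**Decoding.** Sample the family of Proposition 3. For each member $\mathcal A$, output the algorithm that runs the local decoder of $\widehat C$ and answers its queries using $\mathcal A$. There are at most $2^{m^t}$ such algorithms, and each makes at most $\Lambda m^tN$ queries.

Suppose the encoding of $x$ is within distance $\alpha$ of $S$. Since $N^t\ge 3n/4$, restricting $S$ to $[N]^t$ gives $\Delta(f,S)\le2\alpha$. By Proposition 3,
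$$\mathbb E\,\min_{\mathcal A}\Delta(f,\mathcal A^S)\le2^t\cdot4\eta=\varepsilon/50 .$$
By Markov's inequality, with probability at least $2/3$ some $\mathcal A^S$ is within distance $3\varepsilon/50$ of $f$. On the $M\ge\frac34N^t$ positions that hold $\widehat C(x)$, this $\mathcal A^S$ is a fixed word within distance $4\varepsilon/50<\varepsilon/8$ of $\widehat C(x)$. By Fact A, the corresponding algorithm outputs each $x_i$ with probability at least $2/3$.

**Running times in (b).** The construction time is that of Lemma 6. Preprocessing writes down the samples and all choices of indices, in time $2^{O(m^t)}\log n$.

A local algorithm runs the decoder of $\widehat C$ once. It also computes and searches at most $\Lambda m^t$ lists, each in time $n^{O(1/t)}2^{2^{O(B)}}$. Since $t\le B$, the factor $m^t=2^{O(Bt)}$ is absorbed in $2^{2^{O(B)}}$.

Encoding takes time $n\Lambda$ for $\widehat C$, plus $O(tN^{t+1})$ field operations. Since $s\le n^{1/t}$, the total is $n\Lambda+t\,n^{1+O(1/t)}$. ∎
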